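# Hamilton-connectedness of $\{K_{1,3},\Gamma_5\}$-free graphs with large degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma_i$ consist of two triangles joined by a path of length $i$. Among the pairs of connected forbidden subgraphs that might force all large 3-connected graphs to be Hamilton-connected, only $\{K_{1,3},\Gamma_5\}$ is undecided. We settle this case for graphs whose degrees are large after twins are discounted. In particular, a 3-connected $\{K_{1,3},\Gamma_5\}$-free graph is Hamilton-connected if it has minimum degree at least 18 and no two nonsimplicial twins. Under the same conditions, a 3-connected $\{K_{1,3},\Gamma_7\}$-free graph is hamiltonian. The indices 5 and 7 are best possible, and our arguments use no computer. The problem without a degree condition remains open.

## 1. Terminology and notation

Graphs are finite and simple, while a *multigraph* may have parallel edges. A cycle in a multigraph is *short* if it has length 2 or 3. The length of a longest cycle in $H$ is denoted by $c(H)$, with $c(H)=0$ for a forest. An edge is *pendant at $w$* if it joins $w$ to a vertex of degree 1.

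A graph is *Hamilton-connected* if every two of its vertices are the ends of a hamiltonian path. It is *$\mathcal F$-free* if no member of $\mathcal F$ occurs in it as an induced subgraph. The *claw* is $K_{1,3}$.

The graph $\Gamma_i$ consists of a path $p_1\dots p_{i+1}$ and two triangles $t_1t_2p_1$ and $p_{i+1}t_3t_4$. We list its vertices as $t_1,t_2;\,p_1,\dots,p_{i+1};\,t_3,t_4$. Attaching disjoint paths of lengths $i,j,k$ to the three vertices of a triangle gives $N_{i,j,k}$, and we put $B_{i,j}=N_{i,j,0}$ and $Z_i=N_{i,0,0}$.

A vertex is *simplicial* if its neighborhood is a clique. Two vertices are *twins* if they have the same closed neighborhood. The *reduced degree* of a vertex $x$ is
$$d^*(x)=d(x)-\max|U|,$$
where $U$ ranges over the sets of nonsimplicial neighbors of $x$ that are pairwise twins. Let $\delta^*(G)$ be the minimum of $d^*(x)$ over the nonsimplicial vertices of $G$, with $\delta^*(G)=\infty$ if there are none. If no two nonsimplicial vertices are twins, then $\delta^*(G)\ge\delta(G)-1$.

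## 2. Introduction

The forbidden pairs that force a 2-connected graph to be hamiltonian are known [1, 5]. For Hamilton-connectedness of 3-connected graphs, one member of a nontrivial pair must be the claw. The known choices for the other member are the induced subgraphs of the graphs in the next two theorems. Here $W$ is the Wagner graph (an 8-cycle with its four long diagonals), and $W^+$ is $W$ with one pendant edge at each vertex.

**Theorem A.** *A 3-connected $\{K_{1,3},X\}$-free graph $G$ is Hamilton-connected in each of the following cases:*

1. *$X=\Gamma_1$* [3];
2. *$X=P_9$* [2];
3. *$X=Z_7$ and $G\not\simeq L(W^+)$* [15];
4. *$X=B_{i,j}$ with $i,j\ge1$ and $i+j\le7$* [16];
5. *$X=N_{i,j,k}$ with $i,j,k\ge1$ and $i+j+k\le7$* [10, 11, 12].

**Theorem B** [8, 9]. *The same conclusion holds for $X=\Gamma_3$.*

By [16, Section 6], one candidate is left, namely $\Gamma_5$ for graphs of order at least 21. The graphs $\Gamma_5$ and $\Gamma_7$ also appear on Fujisawa's list [6] of candidates for hamiltonicity of 3-connected claw-free graphs. We know of no earlier positive result for either of them. Our main result treats both.

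**Theorem 1.** *Let $G$ be a 3-connected claw-free graph with $\delta^*(G)\ge17$.*

*(i) If $G$ is $\Gamma_5$-free, then $G$ is Hamilton-connected.*

*(ii) If $G$ is $\Gamma_7$-free, then $G$ is hamiltonian.*

**Corollary 2.** *Both conclusions hold for every 3-connected claw-free graph with minimum degree at least 18 in which no two nonsimplicial vertices are twins. In particular, they hold for every 3-connected line graph of a graph with $\delta\ge18$, the degree being taken in the line graph.*

In this range, the behavior of all the graphs $\Gamma_i$ is now determined.

**Corollary 3.** *Let $d\ge17$ and $i\ge0$. All 3-connected $\{K_{1,3},\Gamma_i\}$-free graphs with $\delta^*\ge d$ are Hamilton-connected if and only if $i\in\{1,3,5\}$. They are all hamiltonian if and only if $i\in\{1,3,5,7\}$.*

Theorem 1 falls short of completing the two characterizations, since we have not been able to remove the degree condition.

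The usual closure operations need not preserve $\Gamma_i$-freeness. For $i=3$, Kabela, Ryjáček, Skyvová and Vrána [8] overcame this by constructing a special closure with computer assistance. We instead use existing closures and pull a single long cycle back to the original graph. There a parity argument finds $\Gamma_i$, for any odd $i\ge5$. Pulling induced subgraphs back through local completions is standard, see [4]. The step in which we force twins (Claim 5) resembles a step in the treatment of squares of paths in [8].

Section 3 states the known results that we use. Section 4 bounds the length of cycles in the preimage of a closure, and Section 5 derives the results above. Section 6 shows that this bound fails if twins are not discounted.

## 3. Preliminaries

### 3.1. Preimages and cores

By [14], a connected line graph $G$ of a multigraph has a unique *preimage* $H=L^{-1}(G)$ such that $G=L(H)$ and the simplicial vertices of $G$ are exactly the pendant edges of $H$. We identify $V(G)$ with $E(H)$.

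If $G$ is 3-connected and noncomplete, the *core* $\mathrm{co}(H)$ arises from $H$ by deleting the pendant edges and suppressing the vertices of degree 2. In this situation the vertices of degree 2 in $H$ are independent, and each has two distinct neighbors. Hence every cycle of $H$ gives a cycle of the core that is no longer and is not a loop.

A multigraph is *strongly spanning trailable* if, whenever edges $e,f$ are subdivided by vertices $v_e,v_f$, the result has a spanning $(v_e,v_f)$-trail. We allow $e=f$, in which case $v_e=v_f$. So such a multigraph has a spanning closed trail.

**Theorem C** [7, 17]. *Let $G$ be a noncomplete 3-connected line graph of a multigraph, and let $H=L^{-1}(G)$. Then $\mathrm{co}(H)$ is 3-edge-connected. If $\mathrm{co}(H)$ has a spanning closed trail, then $G$ is hamiltonian. If $\mathrm{co}(H)$ is strongly spanning trailable, then $G$ is Hamilton-connected.*

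**Theorem D** [12]. *Apart from $W$, all 2-connected 3-edge-connected multigraphs of circumference at most 8 are strongly spanning trailable.*

The following lemma deals with cutvertices.

**Lemma 4.** *A 3-edge-connected multigraph is strongly spanning trailable if all its blocks are.*

**Proof.** By induction, it suffices to consider $M_1\cup M_2$, where $M_1,M_2$ are 3-edge-connected, strongly spanning trailable, and share exactly one vertex $w$. If $e,f\in E(M_1)$, take the required trail in $M_1$ and insert a spanning closed trail of $M_2$ at $w$.

Now let $e\in E(M_1)$ and $f\in E(M_2)$. Choose an edge $g\ne e$ of $M_1$ at $w$, and a spanning $(v_e,v_g)$-trail in the subdivided $M_1$. It uses exactly one edge at $v_g$. Delete this edge if it is $v_gw$, and append $v_gw$ otherwise. We obtain a trail from $v_e$ to $w$ through all vertices of $M_1$. Do the same in $M_2$ and concatenate. ∎

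### 3.2. Closure operations

The *local completion* $G^*_x$ is obtained from $G$ by making $N_G(x)$ a clique. The vertex $x$ is simplicial in $G^*_x$, and simplicial vertices remain simplicial under further local completions.

**Theorem E** [13]. *Every connected claw-free graph $G$ can be turned by local completions into the line graph $\mathrm{cl}(G)$ of a triangle-free graph. The graph $\mathrm{cl}(G)$ is hamiltonian if and only if $G$ is.*

For Hamilton-connectedness we use the UM-closure.

**Theorem F** ([10]; see also [9]). *Let $G$ be a 3-connected claw-free graph that is not Hamilton-connected. Then local completions turn $G$ into a line graph $G^U$ of a multigraph that is still not Hamilton-connected. For $H=L^{-1}(G^U)$, the core $\mathrm{co}(H)$ has either at most two triangles and no multiple edge, or no triangle, at most one double edge and no other multiple edge.*

Distinct short cycles of $H$ give distinct short cycles of its core. So the multigraph $H$ in Theorem F has at most two short cycles.

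## 4. Long cycles in a closure

Throughout this section, $G$ is a connected claw-free graph and
$$G=G_0,G_1,\dots,G_n=\bar G$$
is a sequence in which each graph is a local completion of the preceding one. We assume that $\bar G$ is a line graph of a multigraph and put $H=L^{-1}(\bar G)$. Adjacency refers to $G$ unless stated otherwise.

For $w\in V(H)$, let $K_w\subset V(G)$ be the set of edges of $H$ at $w$. We use two facts repeatedly:

- Adjacent vertices of any $G_i$ have a common end in $H$.
- Every vertex at which a completion is performed is a pendant edge of $H$.

Let $D=w_1\dots w_mw_1$ be a cycle in $H$ with $m\ge4$ and with edges $x_j=w_jw_{j+1}$, indices modulo $m$. A *lift* of $D$ is an induced cycle $C$ of $G$ that passes through $x_1,\dots,x_m$ in this order, such that all its vertices strictly between $x_{j-1}$ and $x_j$ are pendant edges at $w_j$. The subpath $Q_j$ from $x_{j-1}$ to $x_j$ is the $j$-th *segment*. Note that $V(C)\cap K_{w_j}=V(Q_j)$.

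**Lemma 5.**

*(i) Every cycle of $H$ of length at least 4 has a lift.*

*(ii) Let $y=ww'$ be a nonpendant edge of $H$ that lies in no short cycle. Then $N_G(y)\cap K_w$ is a clique in $G$.*

**Proof.** (i) Define lifts in each $G_i$ in the same way. Then $x_1\dots x_mx_1$ is a lift in $G_n$. Let $C$ be a lift in $G_i=(G_{i-1})^*_y$. As $y$ is simplicial in $G_i$, it is not on $C$, and its neighbors on $C$ form a clique in $G_i$.

If all edges of $C$ belong to $G_{i-1}$, then $C$ is a lift in $G_{i-1}$. Otherwise exactly one edge $uv$ of $C$ is missing in $G_{i-1}$, and inserting $y$ between $u$ and $v$ gives an induced cycle of $G_{i-1}$. If $uv$ lies in $Q_j$, then $w_j$ is the only common end of $u$ and $v$. Hence $y$ is pendant at $w_j$, and we again have a lift.

(ii) In $\bar G$, the vertex $y$ has a neighbor outside $K_w$. Let $i$ be the first index for which it has such a neighbor $r$ in $G_i$. If $i>0$, the edge $yr$ is created by a completion at some $z\in K_w$. Then $z$ is pendant at $w$, so its neighbor $r$ belongs to $K_w$, a contradiction. Thus $r\in N_G(y)$.

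The edge $r$ is incident with $w'$. If it shared an end with an edge of $K_w\setminus\{y\}$, then $y$ would lie in a short cycle. So $r$ has no neighbor in $K_w\setminus\{y\}$, and (ii) follows because $G$ is claw-free. ∎

The next statement is the heart of the paper.

**Proposition 6.** *Let $k\ge6$ be even, and let $G$ be $\Gamma_{k-1}$-free.*

*(i) If $H$ has no short cycle and $\delta^*(G)\ge k+7$, then $c(H)\le k$.*

*(ii) If $H$ has at most two short cycles and $\delta^*(G)\ge k+11$, then $c(H)\le k+1$.*

**Proof.** Put $s=k+1$ in case (i) and $s=k+2$ in case (ii), and suppose that $c(H)\ge s$. Choose a shortest cycle $D=w_1\dots w_mw_1$ of length $m\ge s$. Let $C=c_0c_1\dots c_{\ell-1}c_0$ be a shortest lift of $D$, with indices modulo $\ell$. Note that $\ell\ge m\ge k+1$.

Call a vertex of $G-C$ *irregular* if, as an edge of $H$, it lies in a short cycle or has both ends on $D$. Call it *regular* otherwise.

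**Claim 1.** *Each $c_p$ has at most $k-2$ irregular neighbors in case (i), and at most $k+2$ in case (ii).*

*Proof.* Consider an edge $w_jw_{j+o}$ outside $D$ that lies in no short cycle. Then $3\le o\le m-3$. Together with an arc of $D$, it forms a cycle of length $o+1<m$. The choice of $D$ gives $o\le s-2\le k$.

Two such edges at $w_j$ cannot have equal or consecutive values of $o$. So there are at most $k/2-1$ of them at $w_j$, and at most $k-2$ of them share an end with $c_p$.

A short cycle contains at most two edges other than $c_p$ that share an end with $c_p$, unless it is a triangle through an edge parallel to $c_p$. The exception would give three short cycles in $H$. Thus short cycles contribute at most four further neighbors in case (ii). □

A regular vertex with a neighbor on $C$ has exactly one end $w_j$ on $D$. All its neighbors on $C$ therefore lie in the segment $Q_j$.

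**Claim 2.** *If a regular vertex $y$ has a neighbor on $C$, then its neighbors on $C$ are two or three consecutive vertices. If there are three, then $y$ is a pendant edge.*

*Proof.* If $y$ is adjacent to $c_p$, then it is adjacent to $c_{p-1}$ or $c_{p+1}$, since $G$ is claw-free. For nonpendant $y$, the claim now follows from Lemma 5(ii).

Let $y$ be pendant. Its first and last neighbors on $Q_j$ are at distance at most 2 along $Q_j$, for otherwise replacing the vertices between them by $y$ gives a shorter lift. Together with the first sentence, this proves the claim. □

Let $A_p$ be the set of regular vertices whose neighbors on $C$ are exactly $c_{p-1},c_p$. Let $B_p$ be the set of those whose neighbors on $C$ are exactly $c_{p-1},c_p,c_{p+1}$. If $B_p\ne\emptyset$, then $c_p$ is an interior vertex of a segment, so $\ell\ge m+1\ge k+2$. Put
$$S_p=A_p\cup B_{p-1},\qquad T_p=A_p\cup B_p .$$
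Reversing the orientation of $C$ interchanges the roles of the sets $S_p$ and $T_p$.

The vertices of $S_p\cup\{c_{p-1}\}$ are adjacent to $c_p$ but not to $c_{p+1}$, so they form a clique. Likewise, $T_p\cup\{c_p\}$ is a clique. If the edge $c_{p-1}c_p$ lies in $Q_j$, then $S_p\cup T_p\subset K_{w_j}$.

By Claim 2, the set of regular neighbors of $c_p$ is
$$N_p=A_p\cup A_{p+1}\cup B_{p-1}\cup B_p\cup B_{p+1}.$$
The vertex $c_p$ is nonsimplicial and has two neighbors on $C$. Hence Claim 1 and the degree assumption give
$$|N_p\setminus U|\ge7 \tag{1}$$
whenever $U\subset N_p$ is a possibly empty set of pairwise twin nonsimplicial vertices.

**Claim 3.** *If $q\ge p+3$ and the path $c_{p-1}c_p\dots c_q$ lies in one segment, then there is no edge between $S_p$ and $T_q$.*

*Proof.* Suppose that $y\in S_p$ is adjacent to $y'\in T_q$. The vertex $y$ has the two nonadjacent neighbors $c_{p-1},y'$ in $K_{w_j}$, where $Q_j$ is the segment in question. By Lemma 5(ii), $y$ is pendant, and by symmetry so is $y'$.

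Replace the vertices strictly between the first neighbor of $y$ and the last neighbor of $y'$ on $Q_j$ by $y,y'$. This removes at least three vertices and gives a shorter lift, a contradiction. □

Call an integer $p$ a *source* if $|S_p|\ge4$, and a *sink* if $|T_p|\ge4$.

**Claim 4.** *If $p$ is a source, then $p+k$ is not a sink.*

*Proof.* Suppose otherwise, and consider the induced path $c_p\dots c_{p+k-1}$. The vertices of $S_p$ are adjacent only to its first vertex, and those of $T_{p+k}$ only to its last. This is also true when $\ell=k+1$, since then all sets $B_a$ are empty.

Let $c_{p-1}c_p$ lie in $Q_j$, and let the path contain $h$ of the vertices $x_1,\dots,x_m$. Then $h\le k<m$ and $T_{p+k}\subset K_{w_{j+h}}$.

If $h=0$, there is no edge between $S_p$ and $T_{p+k}$ by Claim 3. If $h>0$, then $w_j\ne w_{j+h}$, so adjacent vertices from the two sets must share their end outside $D$. A regular vertex is not parallel to any other edge of $H$, so the edges between the two sets form a matching.

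In both cases we can choose distinct $y_1,y_2\in S_p$ and distinct $y_3,y_4\in T_{p+k}$ with no edge between the two pairs. Then
$$y_1,y_2;\ c_p,\dots,c_{p+k-1};\ y_3,y_4$$
induce $\Gamma_{k-1}$, a contradiction. □

**Claim 5.** *For every $a$, the vertices of $B_a$ are nonsimplicial and pairwise twins.*

*Proof.* They are nonsimplicial because they are adjacent to both $c_{a-1}$ and $c_{a+1}$. They form a clique, since $B_a\subset T_a$. Let $c_a$ lie in $Q_j$, so that every vertex of $B_a$ is pendant at $w_j$.

Suppose that $t,t'\in B_a$ and that $z\in N_G(t)\setminus N_G[t']$. Then $z\notin V(C)$ and $z\in K_{w_j}$. As there is no claw centered at $t$, we may assume by symmetry that $z$ is adjacent to $c_{a-1}$. As $c_{a-1},c_{a-2},t',z$ do not induce a claw, $z$ is adjacent to $c_{a-2}$.

If $z$ were adjacent to $c_{a+1}$, the same argument would make it adjacent to $c_{a+2}$. Then $z,c_{a-2},t,c_{a+2}$ would induce a claw. So $z$ is not adjacent to $c_{a+1}$.

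We have $N_{a+k}\subset T_{a+k-1}\cup T_{a+k}\cup T_{a+k+1}$. By (1), there is $q\in\{a+k-1,a+k,a+k+1\}$ such that $T_q$ contains two vertices $y_3,y_4$. Put
$$R=\{c_{a+1},\dots,c_{q-1},y_3,y_4\}.$$
Since $\ell\ge k+2$, this set induces a path with a triangle attached at $c_{q-1}$.

Let $h$ be the number of the vertices $x_1,\dots,x_m$ that belong to $R$. Then $h\le q-a-1\le k<m$. Every end on $D$ of a member of $R$ is among $w_j,\dots,w_{j+h}$, and $y_3,y_4\in K_{w_{j+h}}$.

The only neighbor of $t$ or $t'$ in $R$ is $c_{a+1}$. Indeed, they are not adjacent to $y_3,y_4$ for $h>0$ because they are pendant at $w_j$, and for $h=0$ by Claim 3 applied to $B_a\subset S_{a+1}$.

If $q=a+k+1$, then
$$t,t';\ c_{a+1},\dots,c_{a+k};\ y_3,y_4$$
induce $\Gamma_{k-1}$. We may therefore assume that $q\le a+k$, so $h\le k-1\le m-2$.

We next show that neither $c_{a-1}$ nor $c_{a-2}$ has a neighbor in $R$. Their ends on $D$ belong to $\{w_{j-1},w_j\}$, unless $c_{a-2}=x_{j-2}$. There are three possible common ends to exclude.

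- No member of $R$ is incident with $w_{j-1}$, because $h\le m-2$.
- If $c_{a-2}=x_{j-2}$, then $z$ joins $w_j$ to $w_{j-1}$ or $w_{j-2}$, and so lies in a short cycle. We are then in case (ii), so $m\ge k+2$ and $h\le m-3$. Hence no member of $R$ is incident with $w_{j-2}$.
- A member of $R\cap K_{w_j}$ is either a vertex of $Q_j$ after $c_a$, or one of $y_3,y_4$ with $h=0$. In both cases it has no neighbor on $Q_j$ before $c_a$.

This proves the assertion.

The vertex $z$ also has no neighbor in $R$. We have already excluded $c_{a+1}$, and any other neighbor would form a claw with center $z$ together with $t$ and $c_{a-2}$. Consequently, $\Gamma_{k-1}$ is induced by
$$z,c_{a-1};\ t,c_{a+1},\dots,c_{a+k-1};\ y_3,y_4\qquad\text{if }q=a+k,$$
and by
$$z,c_{a-2};\ c_{a-1},t',c_{a+1},\dots,c_{a+k-2};\ y_3,y_4\qquad\text{if }q=a+k-1.$$
This contradiction proves the claim. □

To finish the proof, observe that
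$$N_p\ \subset\ T_p\cup T_{p+1}\cup B_{p-1},\qquad 
N_p\ \subset\ S_p\cup S_{p+1}\cup B_{p+1},\qquad 
N_p\ \subset\ S_p\cup T_{p+1}\cup B_p .$$
By Claim 5 and (1), in each inclusion the first two sets together contain at least seven vertices. Hence, for every $p$:

(a) $p$ or $p+1$ is a sink;

(b) $p$ or $p+1$ is a source;

(c) $p$ is a source or $p+1$ is a sink.

Let $p$ be a source, which exists by (b). By Claim 4, $p+k$ is not a sink, so $p+k+1$ is a sink by (a). By Claim 4 again, $p+1$ is not a source. Now (b) and (c) show that $p+2$ is both a source and a sink.

Repeating this argument, we find that $p+2,p+4,\dots$ are all sinks. Since $k$ is even, $p+k$ is a sink, contradicting Claim 4. ∎

## 5. Proofs of the main results

**Proof of Theorem 1.** (i) Suppose that $G$ is not Hamilton-connected, and let $H=L^{-1}(G^U)$ be as in Theorem F. The graph $G^U$ is 3-connected and noncomplete, and $H$ has at most two short cycles. Proposition 6(ii) with $k=6$ gives $c(H)\le7$.

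Every block of $\mathrm{co}(H)$ is thus 3-edge-connected and has circumference at most 7. In particular, it is not $W$. It has more than two vertices, since the core has no triple edge. By Theorem D and Lemma 4, $\mathrm{co}(H)$ is strongly spanning trailable. By Theorem C, $G^U$ is Hamilton-connected, a contradiction.

(ii) Suppose that $G$ is not hamiltonian. Then neither is the 3-connected graph $\mathrm{cl}(G)$. By Theorem E, $\mathrm{cl}(G)=L(H)$ for a triangle-free graph $H$. In such a line graph the simplicial vertices are exactly the pendant edges, so $H=L^{-1}(\mathrm{cl}(G))$. Proposition 6(i) with $k=8$ gives $c(H)\le8$.

By Theorem D, every block of $\mathrm{co}(H)$ is strongly spanning trailable, or is $W$, or consists of at least three parallel edges. In each case the block has a spanning closed trail. The union of these trails is a spanning closed trail of $\mathrm{co}(H)$. By Theorem C, $\mathrm{cl}(G)$ is hamiltonian, a contradiction. ∎

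**Proof of Corollary 2.** In the first statement we have $\delta^*(G)\ge17$, so Theorem 1 applies.

For the second, let $G=L(F)$ with $F$ a graph, and suppose that $uv$ and $uw$ are nonsimplicial twins. Every edge at $v$ other than $uv$ must meet $uw$, so it is $vw$. Such an edge exists because $uv$ is nonsimplicial. By symmetry, $d_F(v)=d_F(w)=2$. Then $vw$ has degree 2 in $G$, a contradiction. ∎

**Proof of Corollary 3.** Sufficiency follows from Theorems A, B and 1. For necessity we use the standard examples. Take one of the following graphs and attach $d$ pendant edges at each vertex of degree 3:

- $W$, giving $H_1$;
- the Petersen graph, giving $H_2$;
- the Petersen graph with every edge subdivided once, giving $H_3$.

The three line graphs are 3-connected and have $\delta^*\ge d$. The graph $L(H_1)$ is not Hamilton-connected (see [8, Section 2]). The graphs $L(H_2)$ and $L(H_3)$ are not hamiltonian by [7], since a dominating closed trail would yield a hamiltonian cycle of the Petersen graph.

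Each $H_r$ is triangle-free. So an induced $\Gamma_i$ in $L(H_r)$ gives a path in $H_r$ with $i+2$ vertices whose two ends have degree at least 3. No such path exists in $H_1$ for $i\ge7$, in $H_2$ for $i\ge9$, or in $H_3$ for even $i$. ∎

## 6. Concluding remarks

**1.** In Proposition 6, the reduced degree cannot be replaced by the ordinary degree, even for 3-connected graphs. For $n,N\ge3$, take vertices $h_j,u_j,v_j,v'_j$, where $j\in\mathbb Z_n$, and build a multigraph $F$ as follows:

- join $h_j$ to $u_j$ by two paths of length 2;
- join $u_j$ to each of $v_j,v_j'$ by $N$ parallel edges;
- join each of $v_j,v_j'$ to $h_{j+1}$ by a path of length 2;
- attach $N$ pendant edges at $h_j$.

The graph $L(F)$ is 3-connected and has minimum degree at least $N$.

An induced $\Gamma_5$ in $L(F)$ would give a path of length 6 in $F$ with two edges at each end that lead to vertices off the path. Consider a path of length 6 between vertices of degree at least 3, and list the vertices of degree at least 3 on it. Up to symmetry, the list is
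$$v_j,u_j,v_j',h_{j+1},u_{j+1}\qquad\text{or}\qquad u_j,v_j,h_{j+1},u_{j+1},v_{j+1}.$$
In both cases one end is a vertex $v_i$ whose multiple edge leads to a vertex of the path, so only one edge at $v_i$ leads off the path. Hence $L(F)$ is $\Gamma_5$-free.

However, $\mathrm{cl}(L(F))$ is obtained by contracting the multiple edges, and its preimage has a cycle of length $4n$. An extension of Theorem 1 to graphs with large classes of twins will therefore need a further idea.

**2.** The degree condition was applied only to the vertices of the induced cycle $C$. A 3-connected $\{K_{1,3},\Gamma_5\}$-free graph that is not Hamilton-connected must therefore have an induced cycle of length at least 8 through a vertex of reduced degree at most 16. The graph $L(W^+)$ shows that such graphs exist. It remains open whether any has more than 20 vertices.
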